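\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The polylogarithm-star correspondence]{The polylogarithm-star correspondence on the whole slit plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Li showed that the values on the unit circle of the shifted multiple star polylogarithms of infinite depth parametrize a punctured half-plane. We extend this correspondence to the whole slit plane $\CC\setminus[1,+\infty)$. We first prove that these functions are univalent on the slit plane and form a Loewner chain there, whose transition maps have positive and completely monotone Taylor coefficients. This proves Li's subordination conjecture in a stronger form. We also answer his convexity question affirmatively.

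From the chain we obtain the correspondence for every doubly starlike curve. We determine all circles and lines on which it holds: they are exactly those which separate the origin from $(1,+\infty)$, and on them it is locally bi-Lipschitz away from $z=1$. In the limiting case of the cut itself, the boundary values parametrize the upper half-plane. The corresponding derived sets follow.
\end{abstract}

\let\thefootnote\relax\footnotetext{
2020 \emph{Mathematics Subject Classification}: 11M32, 11G55, 30C45, 30C80.\\
\emph{Keywords}: Multiple polylogarithms, multiple zeta-star values, Loewner chains, subordination, univalent functions.}

\maketitle

\section{Introduction}
For an index ${\bf k}=(k_1,\ldots,k_r)$ of positive integers, the multiple star polylogarithm and its shifted version are
\[
\mathrm{Li}^{\star}_{\bf k}(z)=\sum_{n_1\geq\cdots\geq n_r\geq1}\frac{z^{n_1}}{n_1^{k_1}\cdots n_r^{k_r}},
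\qquad
H_{\bf k}(z)=\frac{\mathrm{Li}^{\star}_{\bf k}(z)}{z}.
\]
When $k_1\geq2$, their common value at $z=1$ is the multiple zeta-star value $\zeta^\star({\bf k})$. Li \cite{lit} and, independently, Hirose, Murahara and Onozuka \cite{hmo} let the depth $r$ tend to infinity, and found that the finite limits run through $(1,+\infty)$ exactly once. The regularity of this zeta-star correspondence is studied in \cite{hmo,lid}. Order properties of related polylogarithms are treated by Kamano \cite{kam}.

A two-dimensional version was found by Li in \cite{li}. To describe it, put
\[
\mathcal U=\{|z|<1\},\quad \mathcal D=\{\re z<1\},\quad \Lambda=\CC\setminus[1,+\infty),\quad \HH=\{\im z>0\}.
\]
The functions $H_{\bf k}$ are holomorphic on $\Lambda$. For an infinite index ${\bf k}$, the functions $H_{k_1,\ldots,k_r}$ converge on $\Lambda$ to a limit $H_{\bf k}$. For finite and infinite indices alike, $H_{\bf k}$ depends only on the binary coordinate
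\[
b=\beta({\bf k})=\sum_{j}2^{-(k_1+\cdots+k_j)}.
\]
The infinite indices correspond bijectively to $b\in(0,1]$, and the finite ones to the dyadic rationals in $(0,1)$. The order ${\bf k}\succ{\boldsymbol\ell}$ of \cite{li} means $\beta({\bf k})>\beta({\boldsymbol\ell})$. From now on we write $H_b$ for $H_{\bf k}$. For example,
\[
H_{2^{-k}}(z)=\frac{\mathrm{Li}_k(z)}{z},\qquad H_1(z)=\frac1{1-z}.
\]

Li proved that $H_b(z)$ and $zH_b(z)$ are univalent on $\mathcal D$. His principal theorem \cite[Theorem 1.2]{li}, the polylogarithm-star correspondence, says that $(z,b)\mapsto H_b(z)$ is a homeomorphism
\[
\big\{(z,b)\,\big|\,|z|=1,\ 0<b\leq1,\ b<\tfrac12\text{ if }z=1\big\}
\longrightarrow\big\{\re v\geq\tfrac12\big\}\setminus\{1\}.
\]
He asked whether $\mathrm{Li}^\star_{\bf k}(\mathcal D)$ is convex \cite[Remark 1.5]{li}. He also conjectured that for ${\bf k}\succ{\boldsymbol\ell}$ one has $H_{\boldsymbol\ell}=H_{\bf k}\circ p$ on $\mathcal U$, where $p(z)=\sum_{n\geq1}c_nz^n$ with $c_n>0$ and $\sum c_n\leq1$ \cite[Conjecture 1.6]{li}. Our first result settles both problems, and replaces $\mathcal D$ by $\Lambda$ in the univalence theorem.

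\begin{Thm}\label{chain}
Let $0<b\leq1$.

$(i)$ The functions $H_b(z)$ and $zH_b(z)$ are univalent on $\Lambda$.

$(ii)$ For $0<a<b$ there is a unique holomorphic map $p:\Lambda\to\Lambda$ with $H_a=H_b\circ p$. It has the form
\[
p(z)=\int_{[0,1]}\frac{z\,d\tau(t)}{1-tz}
\]
with a positive measure $\tau$. Its Taylor coefficients satisfy $c_n>0$ for all $n\geq1$ and $\sum_{n\geq1}c_n\leq1$, with equality if and only if $a\geq\frac12$.

$(iii)$ The function $zH_b(z)$ maps every open disc or half-plane contained in $\Lambda$ onto a convex domain. The function $H_b$ maps $\mathcal D$ onto a convex domain.
\end{Thm}

For the classical polylogarithms, convexity on $\mathcal U$ is a theorem of Lewis \cite{lew}. Convexity on all discs and half-planes in $\Lambda$ is the universal convexity of Ruscheweyh, Salinas and Sugawa \cite{rss}; for the classical polylogarithms see Bakan, Ruscheweyh and Salinas \cite{brs}.

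We next replace the unit circle by other curves. Let $\widehat\CC$ be the Riemann sphere, let $\widehat\RR=\RR\cup\{\infty\}$, and let $\iota(z)=z/(z-1)$ be Landen's involution of $\Lambda$.

\begin{Def}
Let $\Gamma\subset\widehat\CC\setminus\{0\}$ be a Jordan curve which meets $\widehat\RR$ in exactly two points, and let $\Omega$ be the component of $\widehat\CC\setminus\Gamma$ containing $0$. We call $\Gamma$ \emph{doubly starlike} if both $\Omega$ and $\iota(\Omega)$ lie in $\CC$ and are starlike with respect to $0$.
\end{Def}

The boundary of every open disc or half-plane $\Omega$ with $0\in\Omega\subset\Lambda$ is doubly starlike. For a doubly starlike curve, put $E=\{1\}$ if $\infty\notin\Gamma$ and $E=[0,1]$ if $\infty\in\Gamma$, and define
\begin{align*}
X_\Gamma&=\big\{(z,b)\in\Gamma\times(0,1]\,\big|\,z\neq\infty,\ b<\tfrac12\text{ if }z=1\big\},\\
Y_\Gamma&=\big\{(1-z)^{-1}\,\big|\,z\in\Omega\cup\Gamma,\ z\neq1\big\}\setminus E.
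\end{align*}
The following is our main theorem.

\begin{Thm}\label{main}
For every doubly starlike curve $\Gamma$, the map
\[
X_\Gamma\longrightarrow Y_\Gamma,\qquad (z,b)\longmapsto H_b(z)
\]
is a homeomorphism. If $\Gamma$ is a circle or a line, this map is locally bi-Lipschitz on $(\Gamma\cap\Lambda)\times(0,1]$.
\end{Thm}

For the unit circle the first assertion is Li's theorem. The line $\re z=1$ gives a parametrization of $\{\re v\geq0\}\setminus[0,1]$. The correspondence survives when the curve is pushed onto the cut.

\begin{Thm}\label{cut}
The boundary values $H_b(x+i0)$ exist for all $x>1$, and
\[
(1,+\infty)\times(0,1)\longrightarrow\HH,\qquad (x,b)\longmapsto H_b(x+i0)
\]
is a homeomorphism.
\end{Thm}

For circles and lines, Theorem \ref{main} covers every possible case. Call a Jordan curve $\Gamma\subset\widehat\CC$ \emph{injective} if $(z,b)\mapsto H_b(z)$ is one-to-one on $(\Gamma\cap\Lambda)\times(0,1]$.

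\begin{Thm}\label{sharp}
$(i)$ A circle or line is injective if and only if it bounds an open disc or half-plane $\Omega$ with $0\in\Omega\subset\Lambda$. In particular, $|z|=R$ is injective exactly when $R\leq1$.

$(ii)$ Let $\Gamma$ be a Jordan curve meeting $\widehat\RR$ in exactly two points. Then $\Gamma$ and $\iota(\Gamma)$ are both injective if and only if $\Gamma$ is doubly starlike.
\end{Thm}

Finally, we extend the derived-set theorem \cite[Theorem 1.4]{li}.

\begin{Cor}\label{derived}
Let ${\bf k}$ run over the finite indices.

$(i)$ If $\Gamma$ is doubly starlike and $Z$ is a dense subset of $\Gamma\cap\Lambda$, then the derived set and all higher derived sets of $\{H_{\bf k}(z)\,|\,z\in Z\}$ equal the closure of $Y_\Gamma$ in $\CC$.

$(ii)$ The derived set and all higher derived sets of $\{H_{\bf k}(x\pm i0)\,|\,x\in\mathbb Q,\ x>1\}$ equal $\CC$.
\end{Cor}

\begin{rem}
Theorem \ref{sharp}, $(ii)$, concerns the pair $\Gamma,\iota(\Gamma)$. We do not have an explicit description of all injective curves taken singly. Nor do we know whether the shifted functions $H_b$ are convex on every disc in $\Lambda$.
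\end{rem}

Li separates the curves $H_b(\partial\mathcal U)$ by comparing moduli and arguments along the circle. We show instead that the chain has the following property: if $H_a(z)=H_b(z')$ with $a<b$ and $z$ nonreal, then $1/z$ lies inside the triangle with vertices $0$, $1$ and $1/z'$. For surjectivity we follow Li in combining properness with invariance of domain.

Section \ref{sec:rec} sets up a binary recursion in the variable $w=1/z$. Section \ref{sec:avg} proves the key positivity statement by induction along this recursion, and Section \ref{sec:bdry} carries it to the cut. Theorem \ref{chain} is proved in Section \ref{sec:chain}, Theorems \ref{main} and \ref{cut} and Corollary \ref{derived} in Section \ref{sec:corr}, and Theorem \ref{sharp} in Section \ref{sec:sharp}.

\section{The binary recursion}\label{sec:rec}
Put $H_0=1$. Apart from the definition of $H_b$, we use only the following facts from \cite{li}.

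\begin{prop}[Li]\label{basic}
For each $b\in[0,1]$ there is a probability measure $\mu_b$ on $[0,1]$ with $H_b(z)=\int(1-tz)^{-1}d\mu_b(t)$ on $\Lambda$. Its moments $A_b(n)$ are continuous in $b$, $A_b(1)=b$, and
\begin{equation}\label{Arec}
A_{b/2}(n)=\frac{A_b(n)}{n+1},\qquad A_{(1+b)/2}(n)=\frac1{n+1}\sum_{j=0}^nA_b(j).
\end{equation}
\end{prop}

See Theorem 1.1, Lemma 4.9 and Proposition 5.2 of \cite{li}. Continuity at $b=0$ holds because $A_b(n)\leq b$ for $n\geq1$. For finite indices, \eqref{Arec} describes raising $k_1$ by one and prefixing an entry $1$; the general case follows by continuity.

Let $\Sigma=\widehat\CC\setminus[0,1]$, the image of $\Lambda$ under $w=1/z$. For a finite positive measure $\rho$ on $[0,1]$ write
\[
C_\rho(w)=\int_{[0,1]}\frac{d\rho(t)}{w-t}.
\]
Define
\begin{equation}\label{hdef}
G_b=C_{\mu_b},\qquad h_b(w)=H_b(1/w)=wG_b(w)=1+\int_{[0,1]}\frac{t\,d\mu_b(t)}{w-t}.
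\end{equation}
Since $\mu_b$ is weakly continuous in $b$, both functions are jointly continuous on $[0,1]\times\Sigma$. The function $h_b$ is positive on $\Sigma\cap\widehat\RR$, and for $b>0$ it maps $\HH$ into $-\HH$.

For $\eps\in\{0,1\}$ and $f$ holomorphic on $\Sigma$ with $f(\infty)=0$, put
\[
(T_\eps f)(w)=\int_w^\infty\frac{f(s)}{s-\eps}\,ds.
\]
This is holomorphic on the simply connected domain $\Sigma$ and vanishes at $\infty$ to the same order as $f$. Comparing Laurent coefficients turns \eqref{Arec} into
\begin{equation}\label{Grec}
G_{(\eps+b)/2}=T_\eps G_b,\qquad G_0=\frac1w,\qquad G_1=\frac1{w-1}.
\end{equation}
The substitution $f(w)\mapsto-f(1-w)$ interchanges $G_0$ with $G_1$ and $T_0$ with $T_1$. Hence, first for dyadic $b$ and then for all $b$,
\begin{equation}\label{sym}
G_{1-b}(w)=-G_b(1-w).
\end{equation}
By \eqref{Grec}, $-h'_{(\eps+b)/2}=wG_b/(w-\eps)-G_{(\eps+b)/2}$. Applying $-(w-\eps)\,d/dw$ to this function gives $-G_b-wG_b'+\eps G_b/(w-\eps)$. Therefore
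\begin{equation}\label{hrec}
-h'_{(\eps+b)/2}=T_\eps\Big(-h_b'+\frac{\eps\,G_b}{w-1}\Big).
\end{equation}

For a binary word $e=\eps_1\cdots\eps_n$, possibly empty, put
\[
c(e)=\sum_{j=1}^n\eps_j2^{-j},\qquad d(e)=c(e)+2^{-n},
\]
\[
P_e=G_{d(e)}-G_{c(e)}=T_{\eps_1}\cdots T_{\eps_n}\frac1{w(w-1)}.
\]
With $L=G_{1/2}=\log\frac w{w-1}$, the two words of length one give
\begin{equation}\label{P01}
P_0=L-\frac1w,\qquad P_1=\frac1{w-1}-L=-h_{1/2}'.
\end{equation}
The operators $T_\eps$ preserve nonnegativity of Laurent coefficients. Applied to $P_e$, this shows that each $A_b(n)$ is nondecreasing in $b$.

\section{Starlike functions and an averaging lemma}\label{sec:avg}
Call a function on $\Sigma$ \emph{real} if $f(\overline w)=\overline{f(w)}$. Let $\mathfrak A$ be the class of real holomorphic functions on $\Sigma$ with $\im f\leq0$ on $\HH$. By the Herglotz--Nevanlinna representation \cite{don}, these are exactly the functions $\alpha+C_\rho$ with $\alpha\in\RR$. The class is closed under addition, and a sum is constant only if both terms are.

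For $m\geq1$, let $\mathfrak S_m$ be the class of real holomorphic functions $f$ on $\Sigma$ which have no finite zeros, behave like a positive multiple of $w^{-m}$ at $\infty$, and satisfy $-f'/f\in\mathfrak A$. This is a starlikeness condition.

Lemmas \ref{star} and \ref{avg} below are half-plane forms of the Marx--Strohh\"acker theorem and of a lemma of Sakaguchi and Libera \cite{sak,lib}. For $m=1$, the first one also follows from the fact that universally convex functions are universally starlike \cite{rss}. We prove both by the extremal point method of Jack and of Miller and Mocanu \cite{jack,mm}, in the following form.

\begin{lem}\label{touch}
Let $F$ be holomorphic near $w_0$, and suppose that $\im F(w)\geq\im F(w_0)$ for all nearby $w$ with $\im w>\im w_0$. Then $F'(w_0)$ is real and nonnegative. It is positive unless $F$ is constant.
\end{lem}

\begin{proof}
If $\alpha(w-w_0)^k$ is the leading term of $F-F(w_0)$, then $\im(\alpha e^{ik\theta})\geq0$ for $0<\theta<\pi$. This forces $k=1$ and $\alpha>0$.
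\end{proof}

\begin{lem}\label{star}
If $f\in\mathfrak S_m$, then $g=T_\eps f\in\mathfrak S_m$, and $q=-g/g'$ satisfies $\im q>0$ on $\HH$.
\end{lem}

\begin{proof}
The derivative $g'=-f/(w-\eps)$ has no finite zeros. So $q$ is holomorphic on $\CC\setminus[0,1]$, and
\begin{equation}\label{ricc}
1+q'=qR,\qquad R=-\frac{g''}{g'}=-\frac{f'}f+\frac1{w-\eps}.
\end{equation}
Here $\im R<0$ on $\HH$. The function $q-w/m$ is real and holomorphic at $\infty$, so $\im q(w)/\im w\to1/m$ as $w\to\infty$. Thus the set $\{w\in\HH\,|\,\im q(w)\leq0\}$ is bounded. If it is nonempty, it contains a point $w_0$ of largest imaginary part. Then $q(w_0)$ is real, and $q'(w_0)\geq0$ by Lemma \ref{touch}. By \eqref{ricc}, $R(w_0)$ is real, a contradiction.

Hence $\im q>0$ on $\HH$, and $g$ has no nonreal zeros. It has no finite real zeros, because $g'$ has none and $g(\infty)=0$. Therefore $-g'/g=1/q\in\mathfrak A$.
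\end{proof}

\begin{lem}\label{avg}
Let $f,g,q$ be as in Lemma \ref{star}, and let $\phi\in\mathfrak A$. Then $\psi=T_\eps(\phi f)/T_\eps f$ belongs to $\mathfrak A$, and
\begin{equation}\label{avgode}
\phi=\psi-q\psi'.
\end{equation}
In particular, $\psi$ is nonconstant if $\phi$ is nonconstant.
\end{lem}

\begin{proof}
The function $\psi$ is real and holomorphic on $\Sigma$, and $(\psi g)'=\phi g'$ gives \eqref{avgode}. Suppose that $\{w\in\HH\,|\,\im\psi(w)\geq\delta\}$ is nonempty for some $\delta>0$. This set is bounded, since $\psi(\infty)$ is real. At a point $w_0$ of it with largest imaginary part, we have $\im\psi(w_0)=\delta$, and $\psi'(w_0)\leq0$ by Lemma \ref{touch}. Then
\[
\im\phi(w_0)=\delta-\psi'(w_0)\im q(w_0)>0,
\]
which contradicts $\phi\in\mathfrak A$.
\end{proof}

\begin{Cor}\label{product}
For every $b\in[0,1]$ one has $G_b\in\mathfrak S_1$. Thus there is a probability measure $\nu_b$ on $[0,1]$ with $-G_b'/G_b=C_{\nu_b}$, and
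\begin{equation}\label{exp}
G_b(w)=\exp\Big(-\int_{[0,1]}\log(w-t)\,d\nu_b(t)\Big),\qquad w\in\CC\setminus(-\infty,1].
\end{equation}
\end{Cor}

\begin{proof}
For dyadic $b$, apply Lemma \ref{star} to \eqref{Grec}. The general case follows by continuity, because $C_{\mu_b}$ has no finite zeros in $\Sigma$.
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{key}
Let $e$ be a binary word and $b\in\{c(e),d(e)\}$. Put $J_{e,b}=-h_b'/P_e$.

$(i)$ We have $P_e\in\mathfrak S_2$, $P_e/G_b\in\mathfrak A$ and $J_{e,b}\in\mathfrak A$.

$(ii)$ If $b>0$, then $J_{e,b}=wC_\rho$ for a nonzero positive measure $\rho=\rho_{e,b}$ on $[0,1]$.

$(iii)$ If $e$ ends in $10$, then $J_{e,c(e)}$ is not constant.
\end{prop}

\begin{proof}
We prove $(i)$ by induction on the length of $e$. For the empty word, $P_e=1/(w(w-1))\in\mathfrak S_2$. The two quotients are $1/(w-1)$ and $0$ for $b=0$, and they are $1/w$ and $w/(w-1)$ for $b=1$.

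Assume $(i)$ for $(e,b)$, and pass to the word $\eps e$ and the point $b^+=(\eps+b)/2$. Lemma \ref{star} gives $P_{\eps e}\in\mathfrak S_2$. Lemma \ref{avg} with $f=G_b$ and $\phi=P_e/G_b$ gives $P_{\eps e}/G_{b^+}\in\mathfrak A$. Since $P_e/G_b$ vanishes at $\infty$, it equals $C_\sigma$ for some $\sigma\neq0$. Hence
\[
\frac{(w-1)P_e}{G_b}=\int_{[0,1]}\Big(1-\frac{1-t}{w-t}\Big)d\sigma(t)
\]
has nonnegative imaginary part on $\HH$. It is holomorphic and has no zeros on $\Sigma$, so its reciprocal belongs to $\mathfrak A$. Now \eqref{hrec} reads
\begin{equation}\label{Jrec}
J_{\eps e,b^+}=\frac{T_\eps(\phi P_e)}{T_\eps P_e},\qquad
\phi=J_{e,b}+\frac{\eps\,G_b}{(w-1)P_e}\in\mathfrak A,
\end{equation}
and Lemma \ref{avg} completes the induction.

For $(ii)$, write $J_{e,b}=\alpha+C_\sigma$. On $(-\infty,0)$ we have $P_e>0$, and $-h_b'>0$ by \eqref{hdef}. Letting $w\uparrow0$ gives $\int d\sigma(t)/t\leq\alpha$. Thus
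\[
\rho=\Big(\alpha-\int\frac{d\sigma(t)}t\Big)\delta_0+\frac{d\sigma(t)}t
\]
is a positive measure with $wC_\rho=J_{e,b}\neq0$.

For $(iii)$, take $e=0$, $b=0$ and $\eps=1$ in \eqref{Jrec}. Then $\phi=1/(w(w-1)P_0)$ is not constant, by \eqref{P01}. So the assertion holds for the word $10$. By \eqref{Jrec} and Lemma \ref{avg}, it persists when letters are prefixed.
\end{proof}

\section{Boundary values on the cut}\label{sec:bdry}
From now on, values of functions of $w$ at points of $[0,1]$ are limits from $\HH$. Let $\overline\HH=\HH\cup\widehat\RR$.

\begin{prop}\label{boundary}
$(i)$ Each $G_b|_{\HH}$ continues holomorphically across $(0,1)$ to $W=\CC\setminus\big((-\infty,0]\cup[1,+\infty)\big)$. The continuation is jointly continuous on $[0,1]\times W$.

$(ii)$ The map $(b,w)\mapsto h_b(w)$ extends continuously, with values in $\widehat\CC$, to $([0,1]\times\overline\HH)\setminus\{(0,0)\}$. We have $h_b(0)=0$ for $b>0$, and $h_b(1)=\sum_nA_b(n)$ is finite exactly when $b<\frac12$.

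$(iii)$ As $b\to0$, $\sup_\Sigma|\im h_b|\to0$.
\end{prop}

Part $(iii)$ is proved at the end of the proof of Theorem \ref{flow}, and is not used before that point.

\begin{proof}[Proof of $(i)$ and $(ii)$]
By \eqref{Grec},
\begin{equation}\label{system}
G_b'=-\frac{G_{2b}}w\quad(b<\tfrac12),\qquad G_b'=-\frac{G_{2b-1}}{w-1}\quad(b\geq\tfrac12).
\end{equation}
Regard $w\mapsto(G_b(w))_{b}$ as a holomorphic function on $\HH$ with values in the Banach space of bounded functions of $b\in[0,1]$. Then \eqref{system} is a linear differential equation whose operator coefficient is holomorphic on the simply connected domain $W$. So the solution continues to $W$. In particular the continuations are locally bounded uniformly in $b$, and Vitali's theorem gives joint continuity.

For $(ii)$, only $w=0$ and $w=1$ need attention. Let $M(w)=\sup_b|G_b(w)|$, which is bounded on the semicircle $|w|=\frac12$ in $\overline\HH$. For $|w|\leq\frac12$, \eqref{system} gives $|G_b'|\leq M/|w|$. Gronwall's inequality along rays yields $M(w)\leq C/|w|$. If $b\geq\frac12$, then $|G_b'|\leq2M$, so $G_b=O(\log(1/|w|))$. Integrating the first equation of \eqref{system} repeatedly gives
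\begin{equation}\label{logbound}
|G_b(w)|\leq C_k\log^k\frac1{|w|}\qquad\big(b\geq2^{-k},\ 0<|w|\leq\tfrac12\big).
\end{equation}
This proves the assertion at $w=0$.

Let $b\leq\frac12-2^{-k-1}$. By \eqref{sym} and \eqref{logbound}, $G_b'=-G_{2b}/w$ is $O(\log^k(1/|w-1|))$ near $1$, uniformly in $b$. So the oscillation of $G_b$ on $\{w\in\overline\HH\,|\,0<|w-1|\leq r\}$ tends to $0$ with $r$, uniformly in $b$. This gives continuity at $(b_0,1)$, with a finite value, whenever $b_0<\frac12$.

Finally, \eqref{exp} shows that $|G_b(w)|\geq G_b(1+r)$ for $|w-1|\leq r$. If $b_0\geq\frac12$, it follows that
\[
\liminf_{(b,w)\to(b_0,1)}|G_b(w)|\geq G_{b_0}(1+r)\geq G_{1/2}(1+r)=\log(1+1/r)
\]
for every $r>0$. So the limit is $\infty$. In both cases, approaching $1$ along $(1,+\infty)$ identifies the value with $\sum_nA_b(n)$.
\end{proof}

\begin{lem}\label{simple}
For $0<b\leq1$, the function $h_b$ is one-to-one on $(0,1)$ and takes no value in $[0,+\infty]$ there.
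\end{lem}

\begin{proof}
By \eqref{exp}, $|G_b(t)|\geq1$ for $0<t<1$. So $C_{\nu_b}=-G_b'/G_b$ continues holomorphically across $(0,1)$, and by Stieltjes inversion $\nu_b$ has a real-analytic density on $(0,1)$. Moreover, \eqref{exp} gives $\arg h_b(t)=-\pi\nu_b((t,1])$. If the density is not identically zero, this argument is strictly increasing and lies in $(-\pi,0)$. Otherwise $\nu_b$ is carried by $\{0,1\}$, and $A_b(1)=b$ gives $h_b(w)=(w/(w-1))^b$. Then $h_b(t)=e^{-i\pi b}(t/(1-t))^b$, and the assertion is again true.
\end{proof}

\begin{lem}\label{strict}
Let $e$ end in $10$, and let $0<t<1$. Then $P_e(t)\neq0$ and $\im J_{e,c(e)}(t)<0$.
\end{lem}

\begin{proof}
We first show, for every nonempty word $e$, that $q_e=-P_e/P_e'$ is holomorphic at $t$ and $\im q_e(t)>0$. This implies $P_e(t)\neq0$. By Lemma \ref{star}, it suffices to show that $P_e'(t)\neq0$ and that $q_e(t)$ is not real.

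For words of length one, \eqref{P01} shows that $P_e'(t)$ is real and nonzero, while $\im P_e(t)=\pm\pi$. Assume the claim for $e$. Then $P_{\eps e}'(t)=-P_e(t)/(t-\eps)\neq0$. Equation \eqref{ricc} holds for $q=q_{\eps e}$, with
\[
R(t)=\frac1{q_e(t)}+\frac1{t-\eps}\notin\RR.
\]
If $q(t)$ were real, Lemma \ref{touch} would give $q'(t)\geq0$, contradicting \eqref{ricc}.

Now let $e$ end in $10$. The function $J=J_{e,c(e)}$ is holomorphic at $t$, and it is not constant. If $J(t)$ were real, Lemma \ref{touch} applied to $-J$ would give $J'(t)<0$. Then $\im(J-q_eJ')(t)>0$. This is impossible, because $J-q_eJ'\in\mathfrak A$ by \eqref{Jrec} and \eqref{avgode}.
\end{proof}

\section{Subordination, univalence and convexity}\label{sec:chain}
Call a real holomorphic function $V$ on $\CC\setminus[0,1]$ \emph{outward} if $\im V>0$ on $\HH$, $V>0$ on $(1,+\infty)$, and $V<0$ on $(-\infty,0)$. If $\rho\neq0$, then $1/C_\rho$ is outward. Conversely, if $V$ is outward and $V\sim\kappa w$ at $\infty$ with $\kappa>0$, then $\kappa/V\in\mathfrak A$, and so $V=\kappa/C_\rho$ for a probability measure $\rho$.

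We now integrate the vector fields supplied by Proposition \ref{key}, as in the classical Loewner--Kufarev theory \cite[Chapter 6]{pom}.

\begin{Thm}\label{flow}
For $0<b\leq1$, the function $h_b$ is univalent on $\Sigma$. For $0<a<b$ we have $h_a=h_b\circ\omega_{a,b}$, where $\omega_{a,b}:\Sigma\to\Sigma$ has the form
\begin{equation}\label{omega}
\omega_{a,b}(w)=w+\frac{b/a-1}{C_\rho(w)},
\end{equation}
and $\rho$ is a probability measure on $[0,1]$ which is not a point mass. Moreover,
\begin{equation}\label{inside}
h_a(t)\in h_b(\HH),\qquad 0<t<1.
\end{equation}
\end{Thm}

\begin{proof}
\emph{Adjacent dyadic points.} Let $e$ be a word with $c=c(e)>0$, and let $d=d(e)$. For $0\leq\lambda\leq1$ put
\[
h^\lambda=(1-\lambda)h_c+\lambda h_d,\qquad \rho_\lambda=(1-\lambda)\rho_{e,c}+\lambda\rho_{e,d}.
\]
By Proposition \ref{key},
\begin{equation}\label{pde}
\partial_\lambda h^\lambda=wP_e,\qquad \partial_wh^\lambda=-wP_e\,C_{\rho_\lambda}.
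\end{equation}
Hence $h^\lambda(w(\lambda))$ is constant along every solution of
\begin{equation}\label{ode}
\frac{dw}{d\lambda}=\frac1{C_{\rho_\lambda}(w)}.
\end{equation}
The right-hand side is outward, so a solution starting in $\CC\setminus[0,1]$ keeps a distance at least some $\delta>0$ from $[0,1]$. At such points the right-hand side is $O_\delta(|w|)$, because $wC_{\rho_\lambda}(w)$ is continuous and nonzero on $[0,1]\times\Sigma$. So solutions exist up to $\lambda=1$, from any starting time. In particular,
\begin{equation}\label{nested}
h^\lambda(\HH)\subset h_d(\HH),\qquad0\leq\lambda\leq1.
\end{equation}
The map $\omega:w(0)\mapsto w(1)$ is holomorphic and injective, and $h_c=h_d\circ\omega$. Integrating \eqref{ode} shows that $\omega(w)-w$ is outward. By Gronwall's inequality, $\omega(w)\to\infty$ as $w\to\infty$.

\emph{General points.} These properties of $\omega$ are preserved by composition. We thus obtain $\omega_{a,b}$ for all dyadic $0<a<b\leq1$. Since $h_b=1+b/w+\cdots$, we have $\omega_{a,b}(w)\sim bw/a$, and \eqref{omega} follows with a probability measure $\rho$. Since $h_1=w/(w-1)$ is univalent, so is $h_a=h_1\circ\omega_{a,1}$. By Hurwitz's theorem, $h_b$ is univalent for every $b>0$. For arbitrary $a<b$, approximate by dyadic pairs and pass to a subsequence along which the measures $\rho$ converge weakly. The limit map has the form \eqref{omega}, so it sends $\Sigma$ into $\Sigma$ and $\HH$ into $\HH$, and it satisfies $h_a=h_b\circ\omega_{a,b}$.

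\emph{Strictness.} Choose a word $e$ ending in $10$ such that $a<c<d<b$, where $c=c(e)$ and $d=d(e)$. The point $v=h_a(t)$ lies in the closure of $h_c(\HH)$. By Proposition \ref{boundary}, $(ii)$, $v=h_c(s)$ for some $s\in\overline\HH$. If $s\in\HH$, then \eqref{inside} holds. Otherwise $0<s<1$, because $h_c$ takes values in $[0,+\infty]$ on $\widehat\RR\setminus(0,1)$, and Lemma \ref{simple} excludes these values for $v$. By Lemma \ref{strict}, $h_c'(s)\neq0$. The implicit function theorem gives a solution of $h^\lambda(w(\lambda))=v$ with $w(0)=s$, and by \eqref{pde}
\[
w'(0)=\frac{s}{J_{e,c}(s)}\in\HH.
\]
So $v\in h^\lambda(\HH)$ for small $\lambda>0$, and \eqref{nested} proves \eqref{inside}.

As $h_b$ is a homeomorphism of $\HH$ onto its image, we also have
\begin{equation}\label{notinside}
h_b(\widehat\RR)\cap h_b(\HH)=\varnothing.
\end{equation}
If $\rho$ were a point mass, then $\omega_{a,b}$ would be a real affine map, and $h_a(t)\in h_b(\widehat\RR)$. This contradicts \eqref{inside} and \eqref{notinside}, and the theorem is proved.

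We can now prove Proposition \ref{boundary}, $(iii)$. For $b\leq2^{-k}$ we have $h_b(\Sigma)\subset h_{2^{-k}}(\Sigma)$. The measure $\mu_{2^{-k}}$ has density $(\log\frac1t)^{k-1}/(k-1)!$. By \eqref{hdef} and the Poisson integral,
\[
\sup_\Sigma|\im h_b|\leq\pi\sup_{0<t<1}\frac{t(\log\frac1t)^{k-1}}{(k-1)!}=\frac{\pi(k-1)^{k-1}e^{1-k}}{(k-1)!},
\]
which tends to $0$ by Stirling's formula.
\end{proof}

\begin{Cor}\label{triangle}
Every nonreal $w$ lies in the interior of the triangle with vertices $0$, $1$ and $\omega_{a,b}(w)$.
\end{Cor}

\begin{proof}
We have
\[
\frac1{C_\rho(w)}=\frac1{|C_\rho(w)|^2}\int_{[0,1]}\frac{w-t}{|w-t|^2}\,d\rho(t)=\kappa(w-s),
\]
where $\kappa>0$ and $s$ is a weighted mean of $t$. Since $\rho$ is not a point mass, $0<s<1$. By \eqref{omega}, $w$ lies on the open segment from $s$ to $\omega_{a,b}(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
\emph{Subordination.} Theorem \ref{flow} shows that $H_b$ is univalent on $\Lambda$, and that $p(z)=1/\omega_{a,b}(1/z)$ is the unique map with $H_a=H_b\circ p$. The function $\omega_{a,b}$ is itself outward, so $1/\omega_{a,b}=C_\tau$. This is the stated representation, and $c_n=\int t^{n-1}d\tau(t)$. If $\tau$ were concentrated at $0$, we would have $\rho=\delta_0$. Hence every $c_n$ is positive.

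By \eqref{omega}, $p(x)<x$ for $0<x<1$, so $\sum c_n=p(1-)\leq1$. If $a\geq\frac12$, then $H_a(1)=+\infty$, which forces $p(1-)=1$. If $a<\frac12$, then $H_a(1)$ is finite and $H_b(1)\geq H_a(1)+b-a$, so $p(1-)<1$.

\emph{The function $f(z)=zH_b(z)$.} We use the criterion for universal convexity from \cite{rss}, and include its short proof. Write $b=(\eps+a)/2$ with $a\in[0,1]$. By \eqref{Grec}, $f'(z)=H_a(z)/(1-\eps z)$. Put $m_t(z)=z/(1-tz)$ and $\kappa=(\nu_a+\delta_\eps)/2$. Then \eqref{exp} gives
\[
\frac{f''(z)}{f'(z)}=\int\frac{2t}{1-tz}\,d\kappa(t)=\int\frac{m_t''(z)}{m_t'(z)}\,d\kappa(t).
\]
Let $\varphi$ be a M\"obius map of $\mathcal U$ onto a disc or half-plane in $\Lambda$. Since $\kappa$ is a probability measure, the chain rule gives
\[
1+s\frac{(f\circ\varphi)''(s)}{(f\circ\varphi)'(s)}=\int\Big(1+s\frac{(m_t\circ\varphi)''(s)}{(m_t\circ\varphi)'(s)}\Big)d\kappa(t),\qquad s\in\mathcal U.
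\]
Each $m_t\circ\varphi$ is a M\"obius map without a pole in $\mathcal U$, so the integrand has positive real part. Hence $f\circ\varphi$ is univalent with convex image. In particular $f$ is univalent on $\HH$ and on $-\HH$. As $f=\int m_t\,d\mu_b(t)$ maps each of these half-planes into itself and is strictly increasing on $(-\infty,1)$, it is univalent on $\Lambda$.

\emph{Convexity of $H_b(\mathcal D)$.} Put $\xi=w-\frac12$ and $s=1/(2\xi)$. Then $\mathcal D$ corresponds to $|\xi|>\frac12$, that is, to $s\in\mathcal U$. In the variable $s$, the convexity criterion is
\begin{equation}\label{convex}
\re y>0,\qquad y=-1-\frac{\xi h_b''}{h_b'}.
\end{equation}
The function $y$ is holomorphic in $s\in\mathcal U$, it equals $1$ at $s=0$, and
\[
-\frac{\xi h_b'''}{h_b''}=y+2+\frac{s\,dy/ds}{y+1}.
\]
If \eqref{convex} fails, Jack's lemma \cite{jack,mm} gives a point at which $y=i\eta$ with $\eta\in\RR$, and $s\,dy/ds$ is real and at most $-(1+\eta^2)/2$. There the last display has real part at most $\frac32$. It therefore suffices to prove
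\begin{equation}\label{third}
\re\Big(-\frac{\xi h_b'''}{h_b''}\Big)>\frac32,\qquad|\xi|>\frac12.
\end{equation}
For $0\leq t\leq1$ and $|\xi|>\frac12$ we have
\begin{equation}\label{kernel}
\re\frac\xi{w-t}=\frac12+\frac{|\xi|^2-(t-\frac12)^2}{2|w-t|^2}>\frac12+\frac{|\xi|\,t(1-t)}{|w-t|^2},
\end{equation}
because $|\xi|^2-(t-\frac12)^2-2|\xi|t(1-t)=(|\xi|-\frac12)(|\xi|+\frac12-2t(1-t))$.

First let $b=(1+a)/2\geq\frac12$. We have $-h_a'=G_a\int t\,d\nu_a(t)/(w-t)$, so \eqref{hrec} gives
\[
h_b''=\frac{G_a\,u}{(w-1)^2},\qquad u=1+\int t\,\frac{w-1}{w-t}\,d\nu_a(t).
\]
Since $w$ lies outside the disc with diameter $[t,1]$, the integrand has nonnegative real part. So $|u|\geq1$. Consequently,
\[
-\frac{\xi h_b'''}{h_b''}=\frac{2\xi}{w-1}+\int\Big(\frac\xi{w-t}-\frac{\xi\,t(1-t)}{u\,(w-t)^2}\Big)d\nu_a(t)
\]
has real part greater than $1+\frac12$, by \eqref{kernel}. If $b<\frac12$, then \eqref{hrec} gives $h_b''=-h_{2b}'/w$, so
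\[
-\frac{\xi h_b'''}{h_b''}=-\frac{\xi h_{2b}''}{h_{2b}'}+\frac\xi w.
\]
Thus \eqref{convex} for $2b$, together with \eqref{kernel}, implies \eqref{third} for $b$. By induction on $k$, \eqref{convex} holds for all $b\geq2^{-k}$.
\end{proof}

\section{The correspondence and its derived sets}\label{sec:corr}
Let $\Gamma\subset\widehat\CC\setminus\{0\}$ be a Jordan curve, and let $\Omega$ be the complementary component containing $0$. We put
\[
\gamma=\{w\,|\,1/w\in\Gamma\},\qquad K=\{w\,|\,1/w\notin\Omega\}.
\]
Then $K$ is a closed Jordan region in $\CC$ with boundary $\gamma$. The domain $\Omega$ lies in $\CC$ and is starlike exactly when $K$ is star-shaped about $0$. Since $1/\iota(z)=1-1/z$, the same holds for $\iota(\Omega)$ exactly when $K$ is star-shaped about $1$.

\begin{proof}[Proof of Theorem \ref{main}]
With each point $u$, the set $K$ contains the triangle with vertices $0,1,u$. Also $K\cap\RR=[w_-,w_+]\supset[0,1]$, and $w_\pm$ are the only real points of $\gamma$. Hence $K$ contains a nondegenerate triangle with base $[0,1]$ on each side of $\RR$, and $\gamma\cap\HH$ is an open arc. We identify $X_\Gamma$ with
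\[
X=\big\{(w,b)\in\gamma\times(0,1]\,\big|\,w\neq0,\ b<\tfrac12\text{ if }w=1\big\}
\]
and put $\Phi(w,b)=h_b(w)$. This map is continuous by Proposition \ref{boundary} and conjugation.

\emph{Nonreal points.} If $w\in\gamma$ is nonreal, then Corollary \ref{triangle} gives
\begin{equation}\label{exit}
\omega_{a,b}(w)\notin K,\qquad0<a<b\leq1,
\end{equation}
since otherwise $w$ would be interior to $K$. An equality $h_a(w)=h_b(w')$ with $a<b$ and $w'\in\gamma$ would force $w'=\omega_{a,b}(w)$, against \eqref{exit}. For $a=b$, univalence gives $w=w'$. So $\Phi$ is injective on the pairs with nonreal $w$. Since $h_a=h_1\circ\omega_{a,1}$, it maps $(\gamma\cap\HH)\times(0,1)$ into $h_1(\HH\setminus K)$. It maps $(\gamma\cap\HH)\times\{1\}$ onto $h_1(\gamma\cap\HH)$. These two target sets and their conjugates partition $Y_\Gamma\setminus\RR$.

\emph{Real points.} The function $b\mapsto h_b(w_+)=\sum A_b(n)w_+^{-n}$ is continuous, equals $1$ at $b=0$, and is strictly increasing as long as it is finite. If $w_+>1$, it maps $(0,1]$ onto $(1,h_1(w_+)]$. If $w_+=1$, it maps $(0,\frac12)$ onto $(1,+\infty)$, by Proposition \ref{boundary}. If $w_-<0$, then $b\mapsto h_b(w_-)$ is continuous, and it is injective because $\omega_{a,b}(w_-)\neq w_-$. It therefore maps $(0,1]$ onto $[h_1(w_-),1)$. If $w_-=0$, this point does not occur in $X$, and $E=[0,1]$. In every case $\Phi$ maps the pairs with real $w$ bijectively onto $Y_\Gamma\cap\RR$.

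\emph{Properness.} Let $(w_j,b_j)\in X$ tend to $(w_0,b_0)\in(\gamma\times[0,1])\setminus X$. We claim that all cluster points of $\Phi(w_j,b_j)$ lie in $E\cup\{\infty\}$. Note that $w_0=0$ can occur only when $E=[0,1]$. If $(w_0,b_0)\neq(0,0)$, Proposition \ref{boundary} shows that the limit is $1$ when $b_0=0$, is $0$ when $w_0=0$, and is $\infty$ when $w_0=1$ and $b_0\geq\frac12$.

Suppose that $(w_0,b_0)=(0,0)$. Because of the two triangles in $K$, the points $w_j/|w_j|$ eventually lie in a compact subset of $\CC\setminus[0,+\infty)$. On this domain put $u_j(s)=h_{b_j}(|w_j|s)$. By Proposition \ref{boundary}, $(iii)$, $\im u_j\to0$ uniformly, so $u_j-u_j(-1)\to0$ locally uniformly. As $u_j(-1)\in[0,1]$, the claim follows. Hence $\Phi:X\to Y_\Gamma$ is proper, and so it is a closed map.

\emph{Surjectivity.} The set $\HH\setminus K$ is connected, because $K$ is bounded and star-shaped about $0$. The image of $(\gamma\cap\HH)\times(0,1)$ is open in $h_1(\HH\setminus K)$ by invariance of domain. It is also closed there, being equal to $\Phi(X)\cap h_1(\HH\setminus K)$. So it is all of $h_1(\HH\setminus K)$. The lower half-plane is treated in the same way. Thus $\Phi$ is a continuous closed bijection onto $Y_\Gamma$, hence a homeomorphism.

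\emph{Lipschitz bounds.} If $\Gamma$ is a circle or line, then $K$ is a disc, say of radius $r$. Let $w\in\gamma$ have distance $\delta>0$ from $[0,1]$, and let $n$ be the outer unit normal at $w$. For $t\in[0,1]\subset K$ one has $\re\big(n/(w-t)\big)\geq1/(2r)$. Hence
\[
\frac1{2r}\leq\re\big(nC_\rho(w)\big)\leq|C_\rho(w)|\leq\frac1\delta
\]
for every probability measure $\rho$ on $[0,1]$. Put $\omega=\omega_{a,b}(w)$. By \eqref{omega}, for every $w'\in\gamma$,
\begin{equation}\label{lip}
|\omega-w|\leq2r\,\frac{b-a}a,\qquad
|\omega-w'|\geq\re\big(\overline n(\omega-w)\big)\geq\frac{\delta^2}{2r}\cdot\frac{b-a}a.
\end{equation}
Fix $(w_0,b_0)\in(\gamma\cap\Sigma)\times(0,1]$. Since $h_{b_0}'(w_0)\neq0$, joint continuity gives $|h_b(u)-h_b(u')|\asymp|u-u'|$ for $u,u'$ near $w_0$ and $b$ near $b_0$. This settles pairs with the same parameter $b$. For $(w,a)$ and $(w',b)$ near $(w_0,b_0)$ with $a<b$, it gives, together with \eqref{lip},
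\[
|h_a(w)-h_b(w')|=|h_b(\omega)-h_b(w')|\asymp|\omega-w'|\asymp|w-w'|+(b-a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{cut}]
We have $H_b(x+i0)=\overline{h_b(1/x)}$. So it suffices to show that $(t,b)\mapsto h_b(t)$ is a homeomorphism of $(0,1)^2$ onto $-\HH=h_1(\HH)$. It is continuous by Proposition \ref{boundary}, and it takes values in $h_1(\HH)$ by \eqref{inside}. For fixed $b$ it is injective by Lemma \ref{simple}. Different values of $b$ give disjoint curves, by \eqref{inside} and \eqref{notinside}.

As $(t,b)$ approaches the boundary of the square, all cluster values lie in $\widehat\RR$. This follows from Proposition \ref{boundary}, $(iii)$, when $b\to0$, and from part $(ii)$ otherwise. So the map is proper and its image is closed in $-\HH$. By invariance of domain the map is open. It is therefore a homeomorphism onto $-\HH$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{derived}]
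The pairs $(z,b)$ with $z\in Z$ and dyadic $b<1$ are dense in $X_\Gamma$. By Theorem \ref{main}, the set in $(i)$ is dense in $Y_\Gamma$. In the same way, Theorem \ref{cut} and conjugation show that the set in $(ii)$ is dense in $\CC$. In both cases the closure has no isolated points, so it equals each of the derived sets.
\end{proof}

\section{Necessity of the geometric conditions}\label{sec:sharp}
We test a curve against two limits of the maps $\omega_{a,b}$.

\begin{lem}\label{limits}
Let $w$ be nonreal and $s>1$. As $b\downarrow0$,
\[
\omega_{b,sb}(w)\rightarrow sw,\qquad
\frac{\omega_{1/2,(1+b)/2}(w)-w}b\rightarrow V(w):=\frac{wP_0(w)}{P_1(w)}.
\]
\end{lem}

\begin{proof}
If $2^{-k-1}\leq b\leq2^{-k}$, the probability measure $t\,d\mu_b(t)/b$ has mean $A_b(2)/b\leq2^{k+1}3^{-k}$. So it tends to $\delta_0$, and \eqref{hdef} gives
\begin{equation}\label{small}
\frac{h_b(w)-1}b\rightarrow\frac1w
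\end{equation}
locally uniformly on $\Sigma$. For every probability measure $\rho$ on $[0,1]$,
\begin{equation}\label{Cbounds}
\frac{|\im w|}{(1+|w|)^2}\leq|C_\rho(w)|\leq\frac1{|\im w|}.
\end{equation}
By \eqref{omega}, the points $\omega_{b,sb}(w)$ therefore stay in a compact subset of $\CC\setminus\RR$. Applying \eqref{small} to $h_b=h_{sb}\circ\omega_{b,sb}$ shows that every cluster point $\omega$ satisfies $1/w=s/\omega$.

Next, \eqref{Grec}, \eqref{small} and $T_1(w^{-2})=P_0$ give
\[
h_{(1+b)/2}=h_{1/2}+b\,wP_0+o(b)
\]
locally uniformly. By \eqref{omega} and \eqref{Cbounds}, $\omega=\omega_{1/2,(1+b)/2}(w)$ is $w+O(b)$. Since $h_{1/2}'=-P_1$,
\[
0=h_{(1+b)/2}(\omega)-h_{1/2}(w)=b\,wP_0(w)-P_1(w)(\omega-w)+o(b).\qedhere
\]
\end{proof}

\begin{lem}\label{necessary}
Let $\Gamma$ be an injective Jordan curve. Then $0\notin\Gamma$, the relation \eqref{exit} holds for every nonreal $w\in\gamma$, and $K$ is star-shaped about $0$.
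\end{lem}

\begin{proof}
The first assertion follows from $H_b(0)=1$. Fix a nonreal $w\in\gamma$. The point $\omega_{a,b}(w)$ depends continuously on $(a,b)$. Indeed, it locally stays in a compact subset of $\CC\setminus\RR$, and it is the unique solution of $h_b(\omega)=h_a(w)$. So the set $\{\omega_{a,b}(w)\,|\,0<a<b\leq1\}$ is connected. It misses $\gamma$ because $\Gamma$ is injective, and it is unbounded by \eqref{omega} and \eqref{Cbounds}. Hence it misses $K$.

Let $u$ be a nonreal interior point of $K$. If the segment $(0,u)$ were not contained in $K$, then $w=u/s\in\gamma$ for some $s>1$. But then $\omega_{b,sb}(w)\to u$ contradicts \eqref{exit}. Since such points $u$ are dense in $K$, the set $K$ is star-shaped about $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $\Gamma$ is doubly starlike, so is $\iota(\Gamma)$. Thus sufficiency in both parts follows from Theorem \ref{main}. Necessity in $(ii)$ is Lemma \ref{necessary}, applied to $\Gamma$ and to $\iota(\Gamma)$.

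Let $\Gamma$ be an injective circle or line. By Lemma \ref{necessary}, $K$ is a closed disc containing $0$. We must show that $1\in K$. Let $n$ be the outer unit normal to $\gamma$. By \eqref{exit} and Lemma \ref{limits},
\begin{equation}\label{normal}
\re n\,\re V+\im n\,\im V\geq0\qquad\text{on }\gamma\cap\HH.
\end{equation}
As a limit of outward functions, $V$ has $\im V\geq0$ on $\HH$.

Suppose that $1\notin K$, so that $K\cap\RR=[t',t]$ with $t'\leq0\leq t<1$. After conjugation we may assume that the centre of $K$ has nonnegative imaginary part. Let $w\in\gamma\cap\HH$ tend to $t$ along the right half of the circle. Then $n$ tends to a vector $n_0$ with $\im n_0\leq0$, and $\re n_0>0$ unless $t'=t=0$.

Assume first that $t>0$, and put $x=\log\frac t{1-t}$. Then $L(t)=x-i\pi$, and \eqref{P01} gives
\begin{align*}
\re\big(P_0(t)\overline{P_1(t)}\big)&=(1+e^{-x}-x)(1+e^x+x)-\pi^2\\
&=2+2(\cosh x-x\sinh x)-x^2-\pi^2\leq4-\pi^2<0.
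\end{align*}
So $\re V(t)<0$, and \eqref{normal} fails near $t$.

Assume now that $t=0$. As $w\to0$ in $\HH$, we have $V\sim1/L$, where $\re L\to-\infty$ and $\im L$ is bounded. Hence $V/|V|\to-1$. If $t'<0$, this contradicts \eqref{normal}. If $t'=0$, the circle is tangent to $\RR$ at $0$. Then $\re n>0$ and $\im n<0$ at our points $w$ near $0$, while $\re V<0$ and $\im V\geq0$. This again contradicts \eqref{normal}.

Therefore $[0,1]\subset K$. This means that $\Omega$ is a disc or half-plane with $0\in\Omega\subset\Lambda$.
\end{proof}

\end{document}
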